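\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\ex}{\mathbf e_x}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Active control of ionized boundary layers\\ at all Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feedback control of an extended system has to work with the few variables that can be measured and driven. For a fluid these are wall variables. The exponential ionized boundary layer is shown to be stabilized, in the full Navier-Stokes equations and at every Reynolds number $R$, by explicit static linear laws that use only wall signals and do not contain $R$. A modulated electric field, proportional to the induced current, makes all three-dimensional linear modes decay. The decay rate and the order in $R$ of the transient growth are the best that any control of this field can give. A modulated charge density, proportional to the wall pressure gradient, makes two-dimensional disturbances of arbitrary size decay in the nonlinear equations. The same law globally stabilizes two-dimensional Couette and Poiseuille flows.
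\end{abstract}

\section{Introduction}

In an infinite-dimensional system a controller sees a few integrated signals and acts through a few collective variables, while a continuum of modes must be kept from growing. Vilela Mendes \cite{VM} proposed the transition to turbulence in an ionized boundary layer as a prototype of this situation.

Transition may be delayed passively, by changing the velocity profile, or actively, by cancelling the Tollmien-Schlichting (TS) waves \cite{Joslin}. A steady streamwise electromagnetic force produces an exponential profile, which is much more stable than the Blasius one \cite{VMD,Albrecht}. This only postpones the instability. For large Reynolds number $R$ the exponential profile has growing TS modes, with wavenumbers between the orders $R^{-1/4}$ and $R^{-1/6}$ \cite{GGN}.

In Ref.~\cite{VM} the electric field is modulated in proportion to the fluctuation of the integrated current. The evidence for stabilization is numerical. It concerns one frequency of a linear two-dimensional equation from which the terms of order $(\text{thickness}/\text{wavelength})^2$ have been dropped.

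Rigorous explicit feedback laws have since been found, mostly for channels and with mechanical actuation. Laws based on wall shear or wall pressure are globally stabilizing at small $R$ \cite{Balogh,Aamo}. At arbitrary $R$, backstepping stabilizes the linearized flow \cite{VK,VSK}, even at a prescribed rate \cite{Krstic}. These controllers use the interior velocity field, which must be measured or estimated, and their gains depend on $R$. Global results at large $R$ have been obtained with sensing and forcing throughout the fluid \cite{Sharma} and, in two dimensions, with a nonlinear law for blowing and suction \cite{BKW}.

The present paper gives two feedback laws for the full Navier-Stokes equations with a rigid no-slip wall. The first keeps the fixed charge profile and the current sensor of Ref.~\cite{VM}. It stabilizes the linearized flow for every $R$ and every three-dimensional wave vector (Theorem~\ref{T1}), with an optimal decay rate and an optimal order of transient growth (Theorem~\ref{T2}). The second modulates the charge in response to the wall pressure. It stabilizes the nonlinear two-dimensional flow for every $R$ and for initial disturbances of any size, in the boundary layer and also in the channel (Theorem~\ref{T3}). Both laws are static, linear, driven by wall signals alone and independent of $R$. I know of no earlier law with these properties that has been proved to work at all Reynolds numbers over a rigid wall. The passage to the full equations is necessary, because the reduced equation of Ref.~\cite{VM} turns out to have no instability to control (Proposition~\ref{P1}).

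Several ingredients are borrowed. The Lyapunov function is Arnold's \cite{Arnold}, which for these profiles is exactly quadratic. Vorticity identities for the viscous stability problem go back to Synge \cite{Synge}. It is known that changing the wall condition on the vorticity can remove the TS mode (see for example Ref.~\cite{LYZ}). The idea of controlling the wall vorticity flux from pressure measurements is due to Koumoutsakos \cite{Koum}, who studied it numerically with blowing and suction. The new observation is that two natural electric forces can change this flux while making no contribution, in the interior, to the balance of Arnold's functional.

\section{The controlled stability equations}

An incompressible fluid with charge density $\sigma$, in an electric field $\mathbf E$, obeys
\begin{equation}\label{NS}
\partial_t\mathbf V+(\mathbf V\cdot\nabla)\mathbf V=-\nabla P+\nu\Delta\mathbf V+\sigma\mathbf E,\qquad \nabla\cdot\mathbf V=0,\qquad \mathbf V|_{y=0}=0 .
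\end{equation}
The fluid fills $y>0$, and $x$ and $z$ are the streamwise and spanwise coordinates. All lengths are in units of the layer thickness, velocities are in units of the free-stream speed, and $\nu=1/R$. As in Ref.~\cite{VM}, the magnetic force and the self-field of the charges are left out. The flow to be controlled is the scaling solution of Refs.~\cite{VM,VMD},
\begin{equation}\label{base}
\mathbf V=U(y)\ex,\qquad U=1-e^{-y},\qquad \sigma=e^{-y},\qquad \mathbf E=\nu\ex ,
\end{equation}
which solves (\ref{NS}) exactly. The velocity disturbance is $\bu=(u,v,w)$ and the pressure disturbance is $p$. A prime denotes $\partial_y$, a star denotes complex conjugation, and $\|\cdot\|$ is the $L^2$ norm.

Written in the variable $y$, the controlled equation of Ref.~\cite{VM} is
\begin{equation}\label{red}
\phi'''+i\theta_1\phi'=i\alpha_1(U\phi'-U'\phi)-Ce^{-y}\int_0^\infty e^{-s}\phi(s)\,ds,\qquad \phi(0)=\phi'(0)=0,
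\end{equation}
with $\phi$ vanishing at infinity. Here $\theta_1$ and $\alpha_1$ are a scaled frequency and wavenumber, and $C$ is a complex gain. The control field in (\ref{red}) is independent of $y$, which is legitimate for long waves. Without that approximation one has to specify how the action of the wall penetrates the fluid. Either factor of the force $\sigma\mathbf E$ may be modulated, and both choices reduce to the force of Ref.~\cite{VM} in the long-wave limit.

\medskip
\noindent\emph{Modulation of the field.} Keep $\sigma=e^{-y}$ and consider disturbances proportional to $e^{i(\alpha x+\beta z)}$, with $\alpha,\beta$ real and $k=(\alpha^2+\beta^2)^{1/2}>0$. Wall electrodes create a harmonic potential, which decays like $e^{-ky}$. The control field therefore has the component $E(t)e^{-ky}$ along the wave vector and the normal component $iE(t)e^{-ky}$. The amplitude $E(t)$ is the input. Define
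\[
u_\parallel=\frac{\alpha u+\beta w}{k}=\psi',\qquad v=-ik\psi,\qquad u_\perp=\frac{\alpha w-\beta u}{k},\qquad \omega=\Delta_k\psi,
\]
where $\Delta_k=\partial_y^2-k^2$, and put $b(y)=e^{-(1+k)y}$. The curl of the control force is $(Eb)'-ik(iEb)=-Eb$. Linearizing (\ref{NS}) and eliminating the pressure gives the Orr-Sommerfeld and Squire equations
\begin{align}
\partial_t\omega+i\alpha\omega-i\alpha e^{-y}(\omega-\psi)&=\nu\Delta_k\omega-Eb, & \psi(0)&=\psi'(0)=0,\label{OS}\\
\partial_tu_\perp+i\alpha Uu_\perp&=\nu\Delta_ku_\perp-i\beta e^{-y}\psi, & u_\perp(0)&=0.\label{Sq}
\end{align}

The disturbance carries the current $e^{-y}\bu$. By the Biot-Savart law, the tangential component of its magnetic field at the wall, perpendicular to the wave vector, is proportional to
\begin{equation}\label{J}
J=\int_0^\infty e^{-ky}e^{-y}(u_\parallel-iv)\,dy=\int_0^\infty b\psi\,dy .
\end{equation}
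For $\beta=0$ and $k\to0$ this is the signal of Ref.~\cite{VM}. The first control law is
\begin{equation}\label{law1}
E=K_0J,\qquad K_0=2i\alpha k(1+2k).
\end{equation}

For a fixed wave vector, advection and any feedback $E=KJ$ are bounded perturbations of the self-adjoint Stokes operator. A solenoidal initial velocity in $H^1_0(0,\infty)$ thus gives a unique solution, continuous in $H^1_0$ for $t\ge0$ and smooth for $t>0$ with values in $H^2$. Equation (\ref{OS}) then shows that $\omega\in H^2$ for $t>0$, which justifies the integrations by parts below.

\medskip
\noindent\emph{Modulation of the charge.} Now keep the field uniform and streamwise, and let the wall prescribe the boundary value of a charge density that obeys $\Delta\sigma=m^2\sigma$. This is the Debye-H\"uckel equation used for electro-osmosis over non-uniformly charged walls \cite{Ajdari}. For $m=1$ a uniform wall value gives the profile (\ref{base}). A modulation of the wall value adds a force $S\ex$ with $\Delta S=m^2S$. Two-dimensional disturbances $\bu=(u,v)$ of any size in a domain $\Omega$ then satisfy
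\begin{equation}\label{NL}
\begin{gathered}
\partial_t\bu+B_0\bu+(\bu\cdot\nabla)\bu=\nu\Delta\bu-\nabla p+S\ex,\qquad B_0\bu=U\partial_x\bu+U'v\,\ex,\\
\nabla\cdot\bu=0,\qquad \Delta S=m^2S,\qquad \bu|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
The input is the wall value of $S$, and the second control law is
\begin{equation}\label{law2}
S=\partial_xp\quad\text{on }\partial\Omega .
\end{equation}
It is local: each point of the wall responds to the pressure gradient measured there.

The property of the profile that matters is
\begin{equation}\label{prof}
U'''=m^2U' .
\end{equation}
Two geometries can therefore be treated together.
\begin{itemize}
\item The \emph{layer}: $y>0$, $m=1$, $U=1-e^{-y}$, with either $x\in\mathbb R$ or period $L$ in $x$.
\item The \emph{channel}: $|y|<1$, period $L$ in $x$, any $m\ge0$ and any solution $U$ of (\ref{prof}). For $m=0$ these are the Couette and Poiseuille flows and their combinations. For $m>0$ they are electro-osmotic flows.
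\end{itemize}
In the periodic cases $p$ is periodic too.

\section{Stability and stabilization results}

Consider first the reduced equation. The unknown $h$ in the following proof was used for the Hartmann layer by Xie and Yang \cite{XY}.

\begin{proposition}\label{P1}
Let $\re(i\alpha_1)$ and $\re(-i\theta_1)$ be nonnegative and not both zero. If $|C+8|^2\le96$, the only bounded solution of (\ref{red}) is $\phi=0$.
\end{proposition}

\begin{proof}
Put $h=\phi''+\phi'$. Applying $\partial_y+1$ to (\ref{red}) gives $h''=(i\alpha_1U-i\theta_1)h$. The coefficient converges exponentially to $\lambda^2=i\alpha_1-i\theta_1$, where $\re\lambda>0$, so there are two solutions asymptotic to $e^{\pm\lambda y}$. Since $\phi'=\int_0^ye^{s-y}h(s)\,ds$, a growing component would make $\phi$ unbounded. Hence $h$ and $h'$ decay exponentially.

Integration by parts gives $2\int e^{-y}\phi=\int e^{-y}h=h(0)+\int e^{-y}h'$. At $y=0$, Eq.~(\ref{red}) then reads
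\[
h'(0)=h(0)-\frac C2\Big(h(0)+\int e^{-y}h'\Big).
\]
Multiply the equation for $h$ by $h^*$ and use $|\int e^{-y}h'|\le\|h'\|/\sqrt2$:
\begin{align*}
\re(-i\theta_1)\|h\|^2+\re(i\alpha_1)\int U|h|^2&=-\|h'\|^2-\re\,h'(0)h(0)^*\\
&\le\Big(\frac{|C|^2}{32}+\frac{\re C}2-1\Big)|h(0)|^2\le0 .
\end{align*}
Therefore $h=0$ and $\phi=0$.
\end{proof}

The disc of gains contains all $|C|\le1.5$. The growing modes reported in Ref.~\cite{VM} for $C=0$, and for some phases at $|C|=1.5$, are thus not solutions of the differential problem. They presumably come from the discretization. Equation (\ref{OS}) with $E=0$, on the other hand, is unstable at large $R$ \cite{GGN}.

For the full linear problem define
\[
N^2=\|\psi'\|^2+k^2\|\psi\|^2+\|\omega\|^2,\qquad Q=\|\omega\|^2+\|\omega'+k\omega\|^2 .
\]
Thus $\frac12N^2$ is the energy plus the enstrophy of the motion in the plane of the wave vector and the wall normal.

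\begin{theorem}\label{T1}
For every $\nu>0$ and every real $(\alpha,\beta)\ne0$, the solutions of (\ref{OS}) and (\ref{Sq}) under the law (\ref{law1}) satisfy $\frac12\frac{d}{dt}N^2=-\nu Q$ and
\begin{align}
N(t)&\le e^{-\nu k^2t}N(0),\label{e1}\\
\|u_\perp(t)\|&\le e^{-\nu k^2t}\big(\|u_\perp(0)\|+\tfrac12|\beta|\,t\,N(0)\big),\label{e2}\\
\|u_\perp(t)\|^2&\le\|u_\perp(0)\|^2+\tfrac18R^2N(0)^2 .\label{e3}
\end{align}
If $K_0$ is replaced by a gain $K$ with $|K-K_0|\le\varepsilon\nu(1+k)^2(1+2k)^2$ and $\varepsilon<1$, then (\ref{e1}) and (\ref{e2}) hold with $(1-\varepsilon)\nu$ in place of $\nu$.
\end{theorem}

\begin{proof}
Write $\omega_0$ and $\omega_0'$ for the wall values of $\omega$ and $\omega'$. The no-slip conditions give $\int e^{-ay}\omega=(a^2-k^2)\int e^{-ay}\psi$ for $a>0$. In particular
\begin{equation}\label{mom}
\int e^{-ky}\omega=0,\qquad \int b\,\omega=(1+2k)J,\qquad \int b\,(\omega-\psi)=2kJ .
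\end{equation}
As in the derivation of vorticity boundary conditions \cite{Anderson}, integrate (\ref{OS}) against $e^{-ky}$. Since $\int e^{-ky}\Delta_k\omega=-\omega_0'-k\omega_0$, one finds
\begin{equation}\label{flux}
\nu(\omega_0'+k\omega_0)=2i\alpha kJ-\frac{E}{1+2k}=-\frac{E-K_0J}{1+2k}.
\end{equation}

Next multiply (\ref{OS}) by $(\omega-\psi)^*$, integrate and take the real part. The time derivative gives $\frac12\frac d{dt}N^2$. The advection terms are $i\alpha N^2$ and $-i\alpha\int e^{-y}|\omega-\psi|^2$, both imaginary. The viscous term gives $\nu$ times
\[
-\|\omega'\|^2-k^2\|\omega\|^2-\re\,\omega_0'\omega_0^*-\|\omega\|^2=-Q-\re\,(\omega_0'+k\omega_0)\omega_0^* .
\]
By (\ref{mom}) the control term gives $-2k\re EJ^*$. This equals $-2k\re(E-K_0J)J^*$, because $K_0$ is imaginary. With (\ref{flux}) one obtains
\begin{equation}\label{id}
\frac12\frac{d}{dt}N^2=-\nu Q+\re\,(E-K_0J)Z^*,\qquad Z=\frac{\omega_0}{1+2k}-2kJ .
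\end{equation}
For $E=K_0J$ this is the stated identity.

Any $F\in H^2(0,\infty)$ that vanishes at the wall satisfies $\|F'-kF\|^2=\|F'\|^2+k^2\|F\|^2$ and
\begin{equation}\label{F}
\|\Delta_kF\|^2=\|F''\|^2+2k^2\|F'\|^2+k^4\|F\|^2\ge k^2\|F'-kF\|^2 .
\end{equation}
For $F=\psi$ this gives $\|\omega\|^2\ge k^2(\|\psi'\|^2+k^2\|\psi\|^2)$. For $F=\psi'+k\psi$ it gives $\|\omega'+k\omega\|\ge k\|\omega\|$. Hence $Q\ge k^2N^2$, and (\ref{e1}) follows.

From (\ref{Sq}),
\[
\frac12\frac d{dt}\|u_\perp\|^2+\nu\|u_\perp'\|^2+\nu k^2\|u_\perp\|^2\le|\beta|\int e^{-y}|\psi||u_\perp| .
\]
As $|\psi|\le y^{1/2}\|\psi'\|$, the right side is at most $\frac12|\beta|N\|u_\perp\|$, which with (\ref{e1}) gives (\ref{e2}). Using also $|u_\perp|\le y^{1/2}\|u_\perp'\|$ and $2k^2\|\psi'\|^2\le\|\omega\|^2$, the right side is at most
\[
k\|\psi'\|\|u_\perp'\|\le\nu\|u_\perp'\|^2+\frac{\|\omega\|^2}{8\nu}.
\]
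Since $\int_0^\infty Q\,dt\le N(0)^2/2\nu$, this gives (\ref{e3}).

Finally, by (\ref{mom}) and one integration by parts,
\[
(1+2k)J=\int b\,\omega,\qquad (1+2k)Z=\int b\,\omega-\int b\,(\omega'+k\omega).
\]
Here $\|b\|^2=1/(2+2k)$ and $Q\ge(1+k^2)\|\omega\|^2\ge\frac12(1+k)^2\|\omega\|^2$. Therefore
\begin{equation}\label{JZ}
|J|^2\le\frac{Q}{(1+2k)^2(1+k)^3},\qquad |Z|^2\le\frac{Q}{(1+2k)^2(1+k)} .
\end{equation}
For $E=KJ$ the last term of (\ref{id}) is then at most $\varepsilon\nu Q$, which proves the last statement.
\end{proof}

The constants are uniform in the wave vector. By Plancherel's theorem and dominated convergence, the energy of every linear three-dimensional disturbance with initial value in $H^1_0$ tends to zero. The integral of $N^2$ over the wave vectors never increases, so TS wave packets are not amplified in this norm as they travel downstream.

If the wall shear $\omega_0$ is also measured, one may take $E=KJ-\kappa Z$ with $\kappa>0$. By (\ref{id}) and (\ref{JZ}), $N$ then decays exponentially whenever $|K-K_0|^2<4\kappa\nu(1+2k)^2(1+k)^3$. This widens the tolerance in modulus and phase from order $R^{-1}$ to order $R^{-1/2}$.

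No controller acting through the same electrodes can improve the rate in (\ref{e1}) or the power of $R$ in (\ref{e3}), even if it knows the whole flow.

\begin{theorem}\label{T2}
Fix $(\alpha,\beta)\neq0$ and allow any locally square integrable input $E(t)$, depending in any way on $\nu$ and on the initial state.

(a) For no $\nu>0$ are there constants $M$ and $\gamma>\nu k^2$ such that every initial state admits an input with $N(t)\le Me^{-\gamma t}N(0)$ for all $t\ge0$.

(b) If $\alpha=0$, there are an initial state with $u_\perp=0$ and a constant $c>0$, both independent of $R$, such that $\sup_t\|u_\perp(t)\|\ge cR\,N(0)$ for every input.
\end{theorem}

\begin{proof}
Take a real $\varphi\in C_c^\infty(1,2)$ with $\|\varphi\|=1$. Put $\varphi_n(y)=n^{-1/2}\varphi(y/n)$ and $\chi_n=\varphi_n-\varphi_n'/(1+k)$. Then $\int b\chi_n=0$. As $n\to\infty$, $\|\chi_n\|\to1$, while $\chi_n'$, $\chi_n''$ and $e^{-y}\chi_n$ tend to zero in $L^2$. Let the initial stream function be $\chi_n$ and put $q(t)=\int\omega\chi_n$, so that $q(0)=-\|\chi_n'\|^2-k^2\|\chi_n\|^2$.

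(a) The input drops out of the equation for $q$:
\[
\dot q+(i\alpha+\nu k^2)q=\nu\int\omega\chi_n''+i\alpha\int e^{-y}(\omega-\psi)\chi_n .
\]
The right side is bounded by $\epsilon_nN(t)$, with $\epsilon_n\to0$. If the estimate in (a) held, $e^{(i\alpha+\nu k^2)t}q(t)$ would tend to zero. Integration over $t>0$ would give $|q(0)|\le\epsilon_nMN(0)/(\gamma-\nu k^2)$. This fails for large $n$, because $q(0)\to-k^2$ and $N(0)^2\to k^2+k^4$.

(b) Take $n=1$, $s=\nu t$ and $W=\nu u_\perp$. Then $(\partial_s-\Delta_k)\omega$ is a multiple of $b$, and $(\partial_s-\Delta_k)W=-i\beta e^{-y}\psi$. Put $\xi=(1-s)^2\chi_1(y)$ and $\zeta=e^y\Delta_k(\partial_s+\Delta_k)\xi$. Both vanish at $s=1$. Testing the first equation with $\xi$ on $0<s<1$ gives $q(0)=-\iint e^{-y}\psi\zeta$. Testing the second with $\zeta$ then gives
\[
i\beta\,q(0)=-\int_0^1\!\!\int_0^\infty W\,(\partial_s+\Delta_k)\zeta\,dy\,ds .
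\]
The left side is nonzero, and neither it nor $\zeta$ depends on $\nu$ or on the input. Hence $\sup_s\|W\|$ has a positive lower bound independent of both.
\end{proof}

I now turn to the nonlinear problem (\ref{NL}), (\ref{law2}). Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Omega)$. Let $H$ be the space of solenoidal $L^2$ fields tangent to the wall, $X=H\cap H^1_0$ and $Y=X\cap H^2$. Put $\omega=\partial_yu-\partial_xv$, $\Lambda=m^2-\Delta$ and
\[
N(\bu)^2=m^2\|\bu\|^2+\|\nabla\bu\|^2,\qquad D(\bu)=m^2\|\nabla\bu\|^2+\|\Delta\bu\|^2 .
\]
On $X$ one has $\|\nabla\bu\|=\|\omega\|$, so for $m=1$ this is the same $N$ as before. In both geometries $N$ is equivalent to the $H^1$ norm on $X$, and $(N^2+D)^{1/2}$ to the $H^2$ norm on $Y$.

A \emph{strong solution} has $\bu\in L^2(0,T;Y)$ and $\partial_t\bu,\nabla p,S\in L^2(0,T;L^2)$ for every $T$. Both sides of (\ref{law2}) are then defined in $H^{-1/2}(\partial\Omega)$. The right side is the tangential trace of a curl-free $L^2$ field. For the left side, put $\mu=(m^2+\alpha^2)^{1/2}$. The Fourier mode $\alpha$ of $S$ is a multiple of $e^{-\mu y}$ in the layer, and a combination of $\cosh\mu y$ and $\sinh\mu y$ in the channel (of $1$ and $y$ if $\mu=0$). This shows that $\|S\|$ is equivalent to the $H^{-1/2}$ norm of the wall value.

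\begin{theorem}\label{T3}
In the layer and in the channel, for every $\nu>0$ and every $\bu_0\in X$, the system (\ref{NL}), (\ref{law2}) has a unique global strong solution with initial value $\bu_0$. It is continuous in $X$ and satisfies
\begin{equation}\label{Lyap}
N(\bu(t))^2+2\nu\int_0^tD(\bu)\,ds=N(\bu_0)^2,\qquad \lim_{t\to\infty}N(\bu(t))=0 .
\end{equation}
In the channel, $N(\bu(t))\le e^{-\pi^2\nu t/4}N(\bu_0)$. In the periodic layer, the deviation $\tilde\bu$ of $\bu$ from its $x$-average satisfies
\begin{equation}\label{wave}
N(\tilde\bu(t))\le N(\tilde\bu_0)\exp\Big\{-\frac{4\pi^2\nu t}{L^2}+N(\bu_0)\sqrt{\frac{t}{2\nu L}}\Big\}.
\end{equation}
\end{theorem}

The proof uses two lemmas. The first expresses the conservation of Arnold's functional by the inviscid terms.

\begin{lemma}\label{L1}
For $\bu\in Y$, $\langle B_0\bu,\Lambda\bu\rangle=\langle(\bu\cdot\nabla)\bu,\Lambda\bu\rangle=0$.
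\end{lemma}

\begin{proof}
Since $\Delta\bu=(\partial_y\omega,-\partial_x\omega)$, any $\mathbf f\in H^1_0$ satisfies $-\langle\mathbf f,\Delta\bu\rangle=\int\omega\,(\partial_yf_1-\partial_xf_2)$. The fields $(\bu\cdot\nabla)\bu$ and $B_0\bu$ belong to $H^1_0$. The first is orthogonal to $\bu$, and its curl $\bu\cdot\nabla\omega$ is orthogonal to $\omega$. The curl of the second is $U\partial_x\omega+U''v$, so
\[
\langle B_0\bu,\Lambda\bu\rangle=m^2\int U'uv+\int U''v\omega .
\]
Incompressibility gives
\begin{equation}\label{Taylor}
v\omega=\partial_y(uv)+\tfrac12\partial_x(u^2-v^2).
\end{equation}
The sum is therefore $\int(m^2U'-U''')uv$, which vanishes by (\ref{prof}).
\end{proof}

The second lemma identifies the forces allowed by the control law. It uses the standard regularity theorem for the Stokes problem \cite{Sohr}: if $\Pi$ is the orthogonal projection onto $H$, then $\Pi\Lambda:Y\to H$ is an isomorphism.

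\begin{lemma}\label{L2}
A field $\mathbf g\in L^2(\Omega)$ is orthogonal to $\Lambda Y$ if and only if $\mathbf g=S\ex-\nabla p$, where $S,\nabla p\in L^2$, $\Delta S=m^2S$ and (\ref{law2}) holds. In that case $S$ and $\nabla p$ are unique, and they are bounded linear functions of $\mathbf g$.
\end{lemma}

\begin{proof}
Let $\ba=(a_1,a_2)\in Y$, let $\Delta S=m^2S$, and let $\partial_n$ be the outward normal derivative. Green's formula gives $\int S\Lambda a_1=-\int_{\partial\Omega}S\,\partial_na_1$. The field $\Lambda\ba$ is solenoidal, with normal component $\partial_x\partial_na_1$ at the wall. Hence $\langle\nabla p,\Lambda\ba\rangle=-\int_{\partial\Omega}\partial_xp\,\partial_na_1$, and
\begin{equation}\label{Green}
\langle S\ex-\nabla p,\Lambda\ba\rangle=-\int_{\partial\Omega}(S-\partial_xp)\,\partial_na_1 .
\end{equation}
These integrations are elementary for each Fourier mode in $x$. Plancherel's theorem gives (\ref{Green}) in general, the last integral being the pairing of $H^{-1/2}$ with $H^{1/2}$. This proves sufficiency.

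For necessity one needs the pressure created by the actuator itself. Write $S\ex=\Pi(S\ex)+\nabla p_S$, so that $\Delta p_S=\partial_xS$ and $\partial_np_S=0$. Let $f_s(y)$ be $e^{-sy}$ in the layer, and $\cosh sy/\cosh s$ or $\sinh sy/\sinh s$ for the even or odd part in the channel. At the wall $\partial_nf_s=s^2G(s)f_s$, where, respectively,
\[
G(s)=\frac1s,\qquad G(s)=\frac{\tanh s}{s},\qquad G(s)=\frac{\coth s}{s}.
\]
For $S=f_\mu e^{i\alpha x}$, $k=|\alpha|>0$ and $m>0$,
\[
p_S=\frac{i\alpha}{m^2}\Big(f_\mu-\frac{\mu^2G(\mu)}{k^2G(k)}f_k\Big)e^{i\alpha x}.
\]
At the wall, therefore,
\[
S-\partial_xp_S=\Gamma S,\qquad \Gamma=\frac{\mu^2}{m^2}\Big(1-\frac{G(\mu)}{G(k)}\Big).
\]
The limit $m\to0$ gives $\Gamma=-kG'(k)/2G(k)$ for $m=0$. For $\alpha=0$ one has $\Gamma=1$. In the layer $\Gamma=\mu/(\mu+k)\ge\frac12$. In the channel $\Gamma>0$ because $G'<0$, the wavenumbers are discrete, and $\Gamma\to\frac12$ as $k\to\infty$. Thus $\Gamma^{-1}$ is a bounded multiplier in all cases.

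Given $\mathbf g$, write $\mathbf g=\Pi\mathbf g-\nabla p_0$. Any representation as in the lemma must have $\nabla p=\nabla(p_0+p_S)$, and then (\ref{law2}) is equivalent to $S=\Gamma^{-1}\partial_xp_0$ at the wall. Define $S$ and $p$ by these formulas, which are bounded and linear in $\mathbf g$. The remainder $\mathbf h=\mathbf g-S\ex+\nabla p$ lies in $H$. If $\mathbf g$ is orthogonal to $\Lambda Y$, so is $\mathbf h$, by (\ref{Green}). Since $\Pi\Lambda Y=H$, it follows that $\mathbf h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{L2} the controlled system is equivalent to
\begin{equation}\label{weak}
\langle\partial_t\bu,\Lambda\ba\rangle+\langle B_0\bu-\nu\Delta\bu,\Lambda\ba\rangle=\langle\mathbf f,\Lambda\ba\rangle\quad\text{for all }\ba\in Y,
\end{equation}
with $\mathbf f=-(\bu\cdot\nabla)\bu$.

\emph{Existence and uniqueness.} First let $\mathbf f\in L^2(0,T;L^2)$ be given. Equip $X$ with the norm $N$. Its scalar product equals $\langle\bu,\Lambda\ba\rangle$ when $\ba\in Y$. Since $\Pi\Lambda$ is an isomorphism, this pairing identifies the dual of $Y$ with $H$. The second term of (\ref{weak}) is a bounded bilinear form on $Y$. By Lemma~\ref{L1} it equals $\nu D(\bu)$ for $\ba=\bu$, so it is coercive on $Y$ after the addition of $N(\bu)^2$. These are the hypotheses of Lions' theorem for the triple $Y\subset X\subset H$ (Ref.~\cite{LM}, Chapter 3). It gives a unique solution $\bu\in L^2(0,T;Y)\cap C([0,T];X)$ with $\partial_t\bu\in L^2(0,T;H)$, and
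\begin{equation}\label{en}
\frac12\frac d{dt}N(\bu)^2+\nu D(\bu)=\langle\mathbf f,\Lambda\bu\rangle .
\end{equation}

Put $|\bu|_T^2=\sup_{t\le T}N(\bu)^2+\int_0^T\|\bu\|_{H^2}^2dt$. For $T\le1$, Eq.~(\ref{en}) yields
\[
|\bu|_T\le c_\nu\big(N(\bu_0)+\|\mathbf f\|_{L^2(0,T;L^2)}\big).
\]
The two-dimensional inequalities $\|\ba\|_{L^4}\le c\|\ba\|_{H^1}$ and $\|\nabla\bw\|_{L^4}^2\le c\|\bw\|_{H^1}\|\bw\|_{H^2}$ give
\[
\|(\ba\cdot\nabla)\bw\|_{L^2(0,T;L^2)}\le c\,T^{1/4}|\ba|_T|\bw|_T .
\]
The contraction principle now solves the nonlinear problem on an interval whose length, for given $\nu$, depends only on a bound for $N(\bu_0)$. The same estimates, applied to the difference of two strong solutions on short intervals, give uniqueness. For the nonlinear problem the right side of (\ref{en}) vanishes by Lemma~\ref{L1}. Hence $N$ does not increase, the solution is global, and the identity in (\ref{Lyap}) holds.

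\emph{Decay in the channel.} The lowest Dirichlet eigenvalue of $-\Delta$ is $\pi^2/4$. Thus $D\ge\frac14\pi^2N^2$, which gives the stated rate.

\emph{Decay in the layer.} The linear problem with $\mathbf f=0$ is invariant under translations in $x$, and $D\ge\alpha^2N^2$ for the Fourier mode $\alpha$. In the periodic case the mean of $S$ vanishes by (\ref{law2}), so the mean mode solves the Dirichlet heat equation on the half-line. By dominated convergence, every solution of the linear problem tends to zero in $X$.

Next, for $\bu,\bw\in Y$,
\begin{equation}\label{tri}
|\langle(\bu\cdot\nabla)\bu,\Lambda\bw\rangle|\le c\,N(\bu)D(\bu)^{1/2}D(\bw)^{1/2}.
\end{equation}
Indeed, the term with $\Delta\bw$ is at most $\|\bu\|_{L^4}\|\nabla\bu\|_{L^4}\|\Delta\bw\|$, and $\|\nabla\bu\|_{H^1}^2=D(\bu)$ because the wall is flat. The other term is $-\int\bu\otimes\bu:\nabla\bw$. For $x\in\mathbb R$ it is bounded through Ladyzhenskaya's inequality $\|\bu\|_{L^4}^2\le c\|\bu\|\|\nabla\bu\|$. In the periodic case write $\bu=\bar u(y)\ex+\tilde\bu$. The part $\int\bar u^2\partial_xw_1$ vanishes. The rest is at most $c\|\bu\|_{L^4}\|\tilde\bu\|_{L^4}\|\nabla\bw\|$, and $\|\tilde\bu\|_{L^4}\le c\|\nabla\bu\|$ by the Sobolev and Poincar\'e inequalities. This proves (\ref{tri}).

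Let $\bw$ be the difference between $\bu$ and the linear solution that equals $\bu$ at time $t_0$. By (\ref{en}) and (\ref{tri}),
\[
\limsup_{t\to\infty}N(\bu)^2=\limsup_{t\to\infty}N(\bw)^2\le\frac{c^2}{2\nu}N(\bu_0)^2\int_{t_0}^\infty D(\bu)\,dt .
\]
The right side tends to zero as $t_0\to\infty$, which completes (\ref{Lyap}).

\emph{Decay of the waves.} In the periodic layer the mean obeys $\partial_t\bar u+(\overline{\tilde uv})'=\nu\bar u''$, and $(\overline{\tilde uv})'=\overline{v\tilde\omega}$ by (\ref{Taylor}). Multiply by $\bar u-\bar u''$, integrate over $\Omega$, and subtract the result from the identity for $\bu$:
\[
\frac12\frac d{dt}N(\tilde\bu)^2+\nu D(\tilde\bu)=-\int_\Omega v\,(\tilde u\,\bar u'+\tilde\omega\,\bar u'') .
\]
Since $\sup_y\int v^2dx\le2\|v\|\|v'\|\le N(\tilde\bu)^2$, the right side is at most $N(\tilde\bu)^2(D(\bu)/L)^{1/2}$. Moreover $D(\tilde\bu)\ge(2\pi/L)^2N(\tilde\bu)^2$, and $\int_0^tD(\bu)^{1/2}ds\le N(\bu_0)(t/2\nu)^{1/2}$ by (\ref{Lyap}). Gronwall's inequality gives (\ref{wave}).
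\end{proof}

Identity (\ref{Green}) also controls measurement errors. Suppose that the wall value is $S=\partial_xp+\kappa\,\partial_nu+e$, with a shear gain $\kappa>0$ and an error $e(x,t)$. Then every strong solution satisfies
\[
N(\bu(t))^2\le N(\bu_0)^2+\frac1{2\kappa}\int_0^t\!\!\int_{\partial\Omega}e^2\,dx\,ds ,
\]
a bound that does not depend on $R$.

\section{Conclusions}

1. For the exponential layer, one integrated signal and one input per wave vector suffice to stabilize all linear modes at all Reynolds numbers. The gain is $2i\alpha k(1+2k)$, so the field is in quadrature with the current. The remaining transient growth is confined to the component $u_\perp$, and no control of the same field can lower its order in $R$.

2. Both laws act on the production of vorticity at the wall. The first cancels the inertial term in (\ref{flux}). For smooth solutions of (\ref{NL}) one has $\nu\partial_y\omega=\partial_xp-S$ at the wall, so the second cancels the whole vorticity flux of the disturbance. Under this law no two-dimensional disturbance, however large, can grow in the norm $N$.

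3. The nonlinear theorem is two-dimensional and concerns modulation of the charge. For modulation of the field, and in three dimensions, the results are linear.

4. The actuators are idealized. As in Ref.~\cite{VM}, the charge is not advected by the disturbance, and sensing and actuation are distributed over the whole wall. The response is instantaneous, with no constraint on its sign or amplitude. The tolerance proved for the current gain shrinks as $R$ grows. Charge transport, saturation and delay remain to be studied.

\end{document}
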